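\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\Delta\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sn}[1]{\left\|#1\right\|_*}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Nearly Optimal Decompositions of Ordered Operator Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give nearly matching upper and lower bounds on the number of ordinary exponentials needed to approximate an ordered operator exponential. Let $m$ be the number of terms, $\tau$ the normalized length of the interval, $\epsilon$ the error and $L=\ln(\tau/\epsilon)$. For terms with $2k$ derivatives, we replace the factor $k(25/3)^k$ in the bound of Wiebe, Berry, H{\o}yer and Sanders by $O(k^2\ln^2k)$, and show that it cannot be reduced below order $k^2/\ln^2k$. For analytic terms the optimal number is $m\tau L^2$, up to powers of $\ln L$. For constant Hamiltonians we lower the best known long-time cost from $\tau L^{4/3+o(1)}$ to $\tau L^{1+o(1)}$ and prove that this exponent is optimal. The lower bounds hold for every product formula with real coefficients.
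\end{abstract}
\maketitle

\section{Introduction}

Product formulae replace the evolution generated by a sum of operators with a product of evolutions generated by the individual terms. They are a basic tool in quantum simulation and in numerical integration. We study their cost for the equation
\begin{equation}
\partial_\lambda U(\lambda,\mu)=H(\lambda)U(\lambda,\mu),\qquad U(\mu,\mu)=\openone,\qquad H=\sum_{j=1}^mH_j .
\end{equation}
The task is to approximate $U(\mu+\dt,\mu)$ to within $\epsilon$, in operator norm, by
\begin{equation}\label{eq:form}
\tilde U=\prod_{i=1}^N e^{H_{j_i}(\lambda_i)\dt_i}
\end{equation}
with $N$ as small as possible. A parameter $\Lambda$ bounds the terms and their derivatives, and we write
\begin{equation}
\tau=\Lambda\dt,\qquad L=\ln(\tau/\epsilon).
\end{equation}

Wiebe, Berry, H{\o}yer and Sanders \cite{wbhs} analyzed Suzuki's recursion \cite{suzuki} for terms with $2k$ derivatives. Their main theorem gives
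\begin{equation}\label{eq:wbhs}
N\le 2m5^{k-1}\left\lceil 5k\tau(5/3)^k(\tau/\epsilon)^{1/2k}\right\rceil ,
\end{equation}
which becomes $m\tau e^{O(\sqrt L)}$ for the best $k$. Later work replaced norms by commutators \cite{cstwz,mif} but kept the exponential growth in $k$.

Murota, Dai and Koczor \cite{mdk} recently removed that growth for constant Hamiltonians. For fixed $m$, their polygon formula has length
\begin{equation}\label{eq:mdk}
O\big((\tau L^{4/3}+L^2)\ln^2L\big).
\end{equation}
They also obtain a depth bound for local Hamiltonians with the square of the logarithm in place of the power $4/3$. The report \cite{laif} announces an extension of that depth bound to time-dependent local Hamiltonians. The earlier lower bounds known to us are linear in $\tau$ \cite{bacs}, nearly linear in $\ln(1/\epsilon)$ \cite{bccks}, or specific to particular formulae \cite{hahn}. They leave open whether a product formula can match the additive cost $O(\tau+L)$ of quantum signal processing \cite{qsp}.

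Here we determine the optimal power of $L$. It is two for analytic $\lambda$-dependence, and one for constant Hamiltonians over long intervals. In particular, additive cost is impossible. We also treat every finite degree of smoothness, and we do not require the $\lambda$-dependent evolution to be unitary. Our constructions take two ideas from Ref.~\cite{mdk}: the polygon identity, and an auxiliary time that allows arbitrary real step sizes. The new ingredients are an error analysis that uses finitely many derivatives, the use of one polygon to cover an interval of length $L\ln L$, and the lower bounds.

Section~\ref{sec:formulae} fixes the model and Sec.~\ref{sec:polygon} recalls the polygon identity. The main results are stated in Sec.~\ref{sec:main}. In Sec.~\ref{sec:decomp} we prove a general error estimate, which we apply to ordered exponentials in Sec.~\ref{sec:error} and to constant Hamiltonians in Sec.~\ref{sec:const}. The lower bounds are proved in Sec.~\ref{sec:lower}.

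\section{Product Formulae}\label{sec:formulae}

All operators are finite matrices, of arbitrary dimension. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We put $\ell_n=1+\frac12+\dots+\frac1n$.

\begin{definition}
A decomposition of length $N$ is a list of triples $(j_i,\lambda_i,\dt_i)$, $i=1,\dots,N$, with $\lambda_i\in[\mu,\mu+\dt]$ and $\dt_i\in\mathbb R$. It defines the product \eqref{eq:form}, in which the factor $i=1$ acts first. It has error $\epsilon$ on a class of sets $\{H_j\}$ if $\|\tilde U-U(\mu+\dt,\mu)\|\le\epsilon$ for every member of the class.
\end{definition}

As with the Trotter and Suzuki formulae, one list must serve the whole class. The weights $\dt_i$ may have any sign and size. Products and inverses of expressions \eqref{eq:form} are again of that form.

Long intervals are divided into blocks. Suppose that there are $r$ blocks, that the exact evolution over each has norm at most one, and that each is approximated to within $\epsilon/2r$, where $\epsilon\le1$. Expanding the product bounds the total error by
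\begin{equation}\label{eq:blocks}
(1+\epsilon/2r)^r-1\le\epsilon .
\end{equation}

\section{Polygon Decompositions}\label{sec:polygon}

Suzuki's recursion cancels one error term at a time. The following identity \cite[Lemma 1]{mdk}, a relative of Uhrig's decoupling sequence \cite{uhrig}, cancels many at once. We repeat the short proof given there.

\begin{lemma}[Murota, Dai and Koczor]\label{lem:polygon}
Let $n$ be even, and let $F$ be an even power series with matrix coefficients and $F(0)=\openone$. Then
\begin{equation}
\prod_{j=1}^{n-1}F\big(z\sin(\pi j/n)\big)^{(-1)^{j+1}}=\openone+O(z^n).
\end{equation}
\end{lemma}

\begin{proof}
Consider $\prod_{j=0}^{n-1}F(z\sin(\theta+\pi j/n))^{(-1)^{j+1}}$. At $\theta=\pi/2n$ the factors $j$ and $n-1-j$ are mutually inverse, so the product is $\openone$. Adding $\pi/n$ to $\theta$ permutes the factors cyclically and replaces $F$ by $F^{-1}$. Hence the product is $\openone$ at $n$ distinct values of $2\theta$ modulo $2\pi$. Its coefficient of $z^{2l}$ is a trigonometric polynomial of degree at most $l$ in $2\theta$, and therefore vanishes identically for $0<2l<n$. Now set $\theta=0$.
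\end{proof}

Suppose that we can implement approximations $Q(z)=UF(z)$ for all small real step sizes $z$. In the alternating product $Q(z_1)Q(z_2)^{-1}\cdots Q(z_{n-1})$ all but one copy of $U$ cancel, and Lemma~\ref{lem:polygon} applies to what remains. Section~\ref{sec:decomp} constructs such a family, up to a controlled error.

\section{Smoothness Criterion and Main Results}\label{sec:main}

In Ref.~\cite{wbhs} a set $\{H_j\}$ is called $\Lambda$-$P$-smooth if $\sum_j\|H_j^{(l)}(u)\|\le\Lambda^{l+1}$ throughout the interval for all $l\le P$. We need only a weaker condition.

\begin{definition}
The set $\{H_j\}$ is weakly $\Lambda$-$P$-smooth, where $P\le\infty$, if $\sum_j\|H_j^{(l)}(u)\|\le l!\,\Lambda^{l+1}$ throughout the interval for all $l\le P$. We write $N_P$ for the least length of a decomposition that has error $\epsilon$ on all such sets with $\max_{x>y}\|U(x,y)\|\le1$.
\end{definition}

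By Cauchy's estimate, the case $P=\infty$ includes all sets that are analytic, with $\sum_j\|H_j\|\le\Lambda$, within distance $1/\Lambda$ of the interval. In the following three theorems we assume $\tau\ge1$ and $0<\epsilon\le1/25$. The first is our main result.

\begin{theorem}\label{thm:main}
Let $P\ge2$ be even or infinite. Put $p=\min\{P,2\lfloor L/2\rfloor\}$ and $\nu=p\,(\tau/\epsilon)^{1/p}$. Then
\begin{equation}\label{eq:main}
c\,m\tau\,\nu\left(1+\frac{p}{\ln\nu}\right)\le N_P\le C\,m(\tau+\ln p)\,\nu\,p\ln p .
\end{equation}
The lower bound holds even if the terms are required to be antihermitian.
\end{theorem}

Thus $N_P/m\tau$ equals $p^2(\tau/\epsilon)^{1/p}$, up to powers of the logarithm of that quantity, over the whole range of parameters. For analytic terms,
\begin{equation}\label{eq:analytic}
c\,m\tau L^2/\ln L\le N_\infty\le C\,m(\tau+\ln L)L^2\ln L .
\end{equation}
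For $P=2k$, the upper bound replaces \eqref{eq:wbhs} by
\begin{equation}\label{eq:newk}
N\le C\,m\,k^2\ln(2k)\,(\tau+\ln k)\,(\tau/\epsilon)^{1/2k}.
\end{equation}
The power $k^2$ is necessary even under the original hypothesis.

\begin{theorem}\label{thm:strict}
Let $\tau=1$. A decomposition with error $\epsilon$ on all $\Lambda$-$\infty$-smooth sets with $\max_{x>y}\|U(x,y)\|\le1$ has length at least $c\,mL^2/\ln^2L$.
\end{theorem}

Taking $L=k$ shows that any bound $N\le C_k\,m\tau(\tau/\epsilon)^{1/2k}$ for $\Lambda$-$2k$-smooth sets has $C_k\ge ck^2/\ln^2k$ for large $k$.

Constant Hamiltonians are cheaper by a factor of nearly $L$.

\begin{theorem}\label{thm:const}
Let $N_{\rm c}$ be the least length of a decomposition with error $\epsilon$ on all constant antihermitian $H_j$ with $\sum_j\|H_j\|\le\Lambda$. Then
\begin{equation}\label{eq:const}
N_{\rm c}\le C\,m(\tau+L\ln L)\,L\ln^3L\,(\ln\ln L)^2 .
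\end{equation}
If $\tau\le L^{1-\gamma}$ with $\gamma>0$, then $N_{\rm c}\le C_\gamma\,mL^2\ln^2L$. Conversely, if $m\ge2$ and $\epsilon\le\tau^{-8}$, then
\begin{equation}\label{eq:constlower}
N_{\rm c}\ge c\,m\tau L/\ln L .
\end{equation}
\end{theorem}

Together, the two upper bounds are never worse than \eqref{eq:mdk}, and for $\tau\ge L$ they gain a factor $L^{1/3-o(1)}$. In all proofs we rescale so that $\Lambda=1$ and the interval is $[0,\tau]$.

\section{Decomposing Ordered Exponentials}\label{sec:decomp}

In this section we show that a product of symmetric steps, switched on and off smoothly, is very close to an analytic function of the step size. The method is backward error analysis \cite{neishtadt,hlw}. We carry it out in a seminorm that involves only finitely many derivatives.

Fix an even $n\ge2$ and positive numbers $T,x_0,z_0$ with
\begin{equation}
z_0\le T,\qquad 10(n+1)z_0\le x_0 .
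\end{equation}
Let $f=\sum_{k\ge0}z^kf_k(s)$ be a formal series whose coefficients are smooth matrix functions on $\mathbb R$ with bounded derivatives. Put
\begin{equation}
\sn f=\sum_{k+l\le n+1}\frac{z_0^kx_0^l}{l!}\sup_s\big\|f_k^{(l)}(s)\big\| .
\end{equation}
This seminorm is submultiplicative by Leibniz's rule. The operator $D=z\partial_s$ preserves $k+l$ and multiplies the weight of a term by $lz_0/x_0$, so
\begin{equation}\label{eq:D}
\sn{Df}\le\sn f/10 .
\end{equation}
For a series $Z$ with no $z^0$ term, define
\begin{equation}
\Phi(Z)=\openone+\sum_{r\ge1}\int_{1/2\ge\theta_1\ge\dots\ge\theta_r\ge-1/2}(e^{\theta_1D}Z)\cdots(e^{\theta_rD}Z)\,d\theta .
\end{equation}
This is the expansion in $z$ of the evolution generated by $Z/z$ from $s-z/2$ to $s+z/2$.

\begin{definition}
A symmetric step is a smooth matrix function $g(z,s)$, entire in $z$, such that $g(0,s)=\openone$, $g(-z,s)=g(z,s)^{-1}$, $\|g(z,s)\|\le2$ for $|z|\le z_0$, and $g(z,s)=\openone$ for $s\notin[0,2T]$. Its generator is $A(s)=\partial_zg(0,s)$. For $z>0$ we put $Q(z)=\prod_{l\in\mathbb Z}g(z,lz)$, with larger $l$ to the left.
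\end{definition}

\begin{theorem}\label{thm:step}
Let $g$ be a symmetric step, and let $\cU(s)$ be the evolution generated by $A$ from $0$ to $s$. Put $U=\cU(2T)$ and $\beta=\sn{g-\Phi(zA)}$. Suppose that $\|\cU(s)\|\,\|\cU(s')^{-1}\|\le B$ for all $s,s'$, and that
\begin{equation}\label{eq:hyp}
\sn{zA}\le1/10,\qquad B\beta T/z_0\le1/20 .
\end{equation}
Let $\rho>0$ satisfy $\xi:=B(T/z_0)(32\rho)^n\le1$, and put $z_j=\rho z_0\sin(\pi j/n)$. Then
\begin{equation}
\tilde U=Q(z_1)Q(z_2)^{-1}Q(z_3)\cdots Q(z_{n-1})
\end{equation}
contains at most $4n\ell_nT/(\rho z_0)$ nontrivial steps, and $\|U^{-1}\tilde U-\openone\|\le\xi$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:modified}
Assume \eqref{eq:hyp}. There is a function $A_z(s)$, an even polynomial in $z$ that vanishes for $s\notin[0,2T]$, with the following properties.
\begin{enumerate}
\item $A_0=A$, and $\|A_z(s)-A(s)\|\le2\beta/z_0$ for complex $|z|\le z_0$.
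\item For $0<z\le z_0$, the evolution generated by $A_z$ from $s-z/2$ to $s+z/2$ is within $4(z/z_0)^{n+1}$ of $g(z,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Psi(Z)=\Phi(Z)-\openone-Z$. The coefficient of $z^k$ in $\Psi(Z)$ depends only on $Z_1,\dots,Z_{k-1}$ and their derivatives. Hence $\Phi(Z)=g$ has a unique formal solution. It has $Z_1=A$, and it vanishes for $s\notin[0,2T]$. The iteration $Z\mapsto g-\openone-\Psi(Z)$, started at $zA$, fixes one more coefficient at each stage.

By \eqref{eq:D}, the Lipschitz constant of $\Psi$ on the ball $\sn Z\le1/5$ is at most
\begin{equation}
(e^{1/20}-1)+e^{1/20}\big(\exp(e^{1/20}/5)-1\big)<1/2 .
\end{equation}
The first stage of the iteration moves by $\beta$, and $\beta\le1/20$ by \eqref{eq:hyp}. So the iterates stay in this ball, and $\sn{Z-zA}\le2\beta$.

Changing the sign of $z$ exchanges the endpoints $s\pm z/2$. Since $g(-z,s)=g(z,s)^{-1}$, the series $-Z(-z,s)$ is also a solution. Thus $Z$ is odd in $z$. We set $A_z=\sum_{k=1}^nz^{k-1}Z_k$, and the first property follows.

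The evolution in the second property is the ordered exponential of $zA_z(s+\theta z)$ over $|\theta|\le1/2$. Expanding each $Z_k$ to order $n-k$ replaces this function by
\begin{equation}
q(z,\theta)=\sum_{k+l\le n}z^{k+l}\theta^lZ_k^{(l)}(s)/l! .
\end{equation}
Because $z_0\le x_0$, the Taylor remainder is at most $(z/z_0)^{n+1}\sn Z$, and both functions have norm at most $1/5$. So the replacement changes the ordered exponential by at most $\frac15e^{1/5}(z/z_0)^{n+1}$.

The bound $\|q\|\le1/5$ also holds for complex $|z|\le z_0$. The ordered exponential of $q$ is therefore analytic and bounded by $e^{1/5}$ on this disc. It agrees with $\Phi(Z)=g$ through order $z^n$. By the Schwarz lemma it is within $(2+e^{1/5})(z/z_0)^{n+1}$ of $g(z,s)$. Adding the two errors completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Write the evolution generated by $A_z$ as $\cU_z(s)=\cU(s)F(z,s)$. The factor $F$ is generated by $\cU^{-1}(A_z-A)\cU$, whose norm has integral at most $4B\beta T/z_0\le1/5$ for $|z|\le z_0$. Hence $\|F(z,s)^{\pm1}\|\le e^{1/5}$. The function $F(z)=F(z,2T)$ is even and analytic, with $F(0)=\openone$ and $\|F(z)-\openone\|\le1/4$ on the disc.

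For $0<z\le z_0$, telescoping gives
\begin{equation}
\cU_z(2T)^{-1}Q(z)=\prod_l\cU_z(lz+z/2)^{-1}\,g(z,lz)\,\cU_z(lz-z/2).
\end{equation}
At most $4T/z$ factors differ from $\openone$. By Lemma~\ref{lem:modified}, each differs by at most $8B(z/z_0)^{n+1}$. It follows that
\begin{equation}
Q(z_j)=UF(z_j)(\openone+E_j),\qquad \|E_j\|\le64B(T/z_0)\rho^n\le1/4 .
\end{equation}
Thus $U^{-1}\tilde U$ is the alternating product of the matrices $F(z_j)(\openone+E_j)$. These and their inverses have norm at most $2$, and deleting the $E_j$ changes the product by at most $n2^n\max_j\|E_j\|$. By Lemma~\ref{lem:polygon} and the Schwarz lemma, the remaining product is within $(1+(4/3)^n)\rho^n$ of $\openone$. The sum of these two errors is at most $\xi$. The count of steps follows from $\sum_j1/\sin(\pi j/n)\le n\ell_n$.
\end{proof}

\section{Error Bounds for Finitely Smooth Terms}\label{sec:error}

We now choose the step. Appendix~\ref{app:window} constructs a smooth window $\chi\ge0$, supported in $[0,2T]$, with
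\begin{equation}\label{eq:window}
\int\chi=T,\qquad|\chi^{(l)}|\le l!\,b^l\quad(0\le l\le n),\qquad b=4\ell_n/T .
\end{equation}

\begin{lemma}\label{lem:block}
Let $n\ge2$ be even, $0<T\le\ell_n/4$ and $0<\delta\le1$. There is a decomposition of length at most $Cmn^2\ell_n^2\,\delta^{-1/n}$ that has error $\delta$ on all weakly $1$-$n$-smooth sets on $[0,T]$. It gives every term the same total weight.
\end{lemma}

\begin{proof}
We may assume that the $H_j$ are infinitely differentiable. Indeed, a slight dilation followed by mollification preserves the derivative bounds and converges uniformly. Put $\psi(s)=\int_0^s\chi$ and $G_j(s)=\chi(s)H_j(\psi(s))$, and take the midpoint step
\begin{equation}
g(z,s)=\prod_{j=1}^me^{zG_j(s)/2}\prod_{j=m}^1e^{zG_j(s)/2}.
\end{equation}
Each factor has the form required in \eqref{eq:form}. The generator $A=\sum_jG_j$ is a reparametrization of $H$, so $U=U(T,0)$. We may take $B=e^{2T}\le\sqrt{en}$.

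Appendix~\ref{app:window} shows that $\sum_j\|G_j^{(l)}(s)\|\le l!\,(b+1)^l$ for $l\le n$, and here $b+1\le2b$. Choose $x_0=1/(4b)$ and $z_0=c_0x_0/(n+1)$, with $c_0$ a small absolute constant. Then
\begin{equation}
\sn{zA}\le2z_0,\qquad\sn{D(zA)}\le8bz_0^2 .
\end{equation}
Up to degree $n$ in $x$, the Taylor coefficients of $g(z,s+x)$ are dominated by those of $\exp[z/(1-2bx)]$. Hence $\sn{g-\openone-zA}\le Cz_0^2$. The definition of $\Phi$ gives $\sn{\Phi(zA)-\openone-zA}\le C\sn{D(zA)}+Cz_0^2$. Therefore $\beta\le Cbz_0^2$, and
\begin{equation}
B\beta T/z_0\le C\sqrt n\,\ell_n\,bz_0\le Cc_0 .
\end{equation}
So \eqref{eq:hyp} holds once $c_0$ is small enough, and then $T/z_0\le Cn\ell_n$.

Theorem~\ref{thm:step} gives $\|\tilde U-U\|\le e^T\xi\le(C\rho)^n$. We take $\rho=\delta^{1/n}/C$. Each step contains $2m$ exponentials, which gives the stated length.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
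Divide $[0,\tau]$ into $r=\lceil4\tau/\ell_p\rceil\le4\tau$ equal blocks. Apply Lemma~\ref{lem:block} to each, with $n=p$ and $\delta=\epsilon/2r$. By \eqref{eq:blocks} the total error is at most $\epsilon$. The total length is at most $Cmrp^2\ell_p^2(8\tau/\epsilon)^{1/p}$, which is the bound in \eqref{eq:main}.
\end{proof}

\section{Almost Linear Scaling in the Precision}\label{sec:const}

For constant terms only the window varies, and it varies slowly on a long block. We can then use steps of constant size. What must stay small is the total error of a single pass $Q(z)$, and we arrange this by making each step a moderately accurate formula in its own right.

\begin{lemma}\label{lem:long}
There is an absolute constant $c_1>0$ with the following property. Let $\sum_j\|H_j\|\le1$, let $H$ be antihermitian, and let $n\ge2$ be even. Let $S(h)$ be a product of $N_S$ exponentials of the terms, with weights proportional to $h$, such that $S(-h)=S(h)^{-1}$ and $S'(0)=H$. Suppose that, for some $h_0\le1$,
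\begin{equation}\label{eq:base}
\|S(h)-e^{hH}\|\le c_1/(n\ell_n)\qquad\text{for all complex }|h|\le h_0 .
\end{equation}
Then for $0<T\le h_0n\ell_n$ there is a decomposition of length at most $CN_Sn^2\ell_n^2$ that approximates $e^{TH}$ to within $2^{-n}$.
\end{lemma}

\begin{proof}
Take $g(z,s)=S(z\chi(s))$, so that $A=\chi H$, $U=e^{TH}$ and $B=1$. Choose $x_0=1/(2b)$ and $z_0=c_0x_0/(n+1)$, with $c_0$ small. Then
\begin{equation}
T/z_0=8\ell_n(n+1)/c_0,\qquad\sn{z\chi}\le2z_0\le c_0h_0/4 .
\end{equation}
Cauchy's estimate for the coefficients of $S(h)-e^{hH}$ gives $\sn{g-e^{zA}}\le c_1/(n\ell_n)$.

The values of $A$ commute, so $\Phi(zA)=\exp\int_{-1/2}^{1/2}e^{\theta D}(zA)\,d\theta$. The term linear in $D$ integrates to zero, and therefore
\begin{equation}
\sn{\Phi(zA)-e^{zA}}\le C\sn{D^2(z\chi)}\le Cb^2z_0^3 .
\end{equation}
Hence $\beta T/z_0\le12c_1/c_0+Cc_0^2$. Choosing first $c_0$ and then $c_1$ ensures \eqref{eq:hyp}. Now apply Theorem~\ref{thm:step} with $\rho$ a small absolute constant.
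\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:const}]
Put $n=2\lceil L\rceil$. Choose an even $n'=O(\ln n)$ such that $\ell_{n'}\ge4$ and $\delta=2^{-n'}$ is at most a small multiple of $1/(n\ell_n)$.

Lemma~\ref{lem:block} does not assume unitarity. We apply it, with order $n'$ and $T=1$, to the terms $hH_j$ for complex $|h|\le1$. This gives a formula $W(h)$ of length $O(mn'^2\ln^2n')$ with $\|W(h)-e^{hH}\|\le\delta$. Every term has the same total weight $\theta$, so $W'(0)=\theta H$. Cauchy's estimate in the scalar case gives $|\theta-1|\le\delta$. Then
\begin{equation}
S(h)=W(h/2\theta)\,W(-h/2\theta)^{-1}
\end{equation}
satisfies the hypotheses of Lemma~\ref{lem:long} with $h_0=1$. Use $r=\lceil\tau/(n\ell_n)\rceil\le\tau$ blocks. Since $2^{-n}\le\epsilon/2r$, Eq.~\eqref{eq:blocks} applies, and counting exponentials gives \eqref{eq:const}.

If $\tau\le L^{1-\gamma}$, use a single block with $h_0=\tau/(n\ell_n)\le n^{-\gamma}$. Let $S$ be Suzuki's symmetric formula of order $2\lceil1/\gamma\rceil$ \cite{suzuki}. It has length $O_\gamma(m)$ and error $O_\gamma(n^{-2})$ on $|h|\le h_0$. So \eqref{eq:base} holds once $n$ exceeds a constant depending on $\gamma$. Smaller $n$ are covered by \eqref{eq:const}.
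\end{proof}

\section{Lower Bounds}\label{sec:lower}

The idea is easiest to see for formulae of exact order, where it resembles the classical lower bound for cubature rules \cite{stroud}.

\begin{proposition}\label{prop:order}
Suppose that a product of exponentials of $tH_1$ and $tH_2$, with fixed real weights, equals $e^{t(H_1+H_2)}+O(t^{q+1})$ for all matrices $H_1,H_2$. Then it has at least $q(q+2)/16$ factors containing $H_1$.
\end{proposition}

\begin{proof}
Let there be $N$ such factors. Let $y_i$ be the total weight of the first $i$ of them, and let $x_i$ be the total weight of the $H_2$ factors that act before the $i$th. Take $H_1=\kappa\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$ and $H_2=\alpha\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The lower left entry gives
\begin{equation}
\sum_ie^{t\alpha x_i}\big(e^{t\kappa y_i}-e^{t\kappa y_{i-1}}\big)=\int_0^1t\kappa\,e^{t(\alpha+\kappa)u}\,du+O(t^{q+1}).
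\end{equation}
Comparing coefficients shows that, for every polynomial $F$ of degree at most $q$,
\begin{equation}
\sum_i\big[F(x_i,y_i)-F(x_i,y_{i-1})\big]=\int_0^1\partial_yF(u,u)\,du .
\end{equation}
If $2N<q(q+2)/8$, some nonzero real polynomial $R$ of degree less than $q/2$ vanishes at all of the points $(x_i,y_i)$ and $(x_i,y_{i-1})$ that lie off the diagonal. We may divide $R$ by $y-x$ until it is no longer divisible. Then $F=(y-x)R^2$ makes the left side zero and the right side positive.
\end{proof}

Approximate formulae need a stable version of this argument. It is supplied by the next lemma, a matrix analogue of Tur\'an's estimates for exponential sums \cite{turan}.

\begin{lemma}\label{lem:det}
Let $v_1,\dots,v_J$ be real, let $X_1,\dots,X_J$ be $d\times d$ matrices of rank at most one, and let $\Gamma$ be Hermitian. Suppose that $M\ge1$, $\sum_j\|X_j\|\le dM$ and $M^{-1}\le\Gamma\le M$. Put
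\begin{equation}
G(\kappa)=\sum_{j=1}^Je^{\ii\kappa v_j}X_j-\ii\kappa\Gamma .
\end{equation}
Suppose that $\|G(\kappa)\|\le e^{-K}$ for $0\le\kappa\le1$, where $K\ge2\ln(4dM)$ and $K\ge8\ln(26M^2K)$. Then
\begin{equation}
J\ge\frac{dK}{8\ln(26M^2K)} .
\end{equation}
\end{lemma}

\begin{proof}
For $\operatorname{Re}\zeta>0$ consider the Laplace transform
\begin{equation}
\hat G(\zeta)=\int_0^\infty e^{-\zeta\kappa}G(\kappa)\,d\kappa=\sum_j\frac{X_j}{\zeta-\ii v_j}-\frac{\ii\Gamma}{\zeta^2} .
\end{equation}
Split the integral at $\kappa=1$ and use $\|G(\kappa)\|\le dM+\kappa M$ for the tail. This gives $\|\hat G\|\le4dMe^{-K}\le e^{-K/2}$ on the disc $|\zeta-2K|\le K$.

At $\zeta_0=1/(4M^2)$ the double pole dominates in many directions. We have $\zeta_0^2\hat G(\zeta_0)=E-\ii\Gamma$, where $E$ has trace norm at most $\zeta_0dM=d/(4M)$. So $E$ has norm at most $1/(2M)$ on a subspace of dimension $d'\ge d/2$. Let $\mathcal D(\zeta)$ be the determinant of the compression of $\hat G(\zeta)$ to this subspace. At $\zeta_0$ every singular value of the compression is at least $1/(2M\zeta_0^2)\ge1$. Hence
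\begin{equation}
|\mathcal D(\zeta_0)|\ge1,\qquad|\mathcal D(\zeta)|\le e^{-Kd'/2}\quad\text{on the disc}.
\end{equation}

Since each $X_j$ has rank at most one, the determinant is affine in each $(\zeta-\ii v_j)^{-1}$. It follows that
\begin{equation}
\Pi(\zeta)=\mathcal D(\zeta)\,\zeta^{2d'}\prod_j(\zeta-\ii v_j)
\end{equation}
is a polynomial of degree at most $J+2d'$. As $|\zeta_0-2K|\le2K$, the value $|\Pi(\zeta_0)|$ is at most $2^{J+2d'}$ times the maximum of $|\Pi|$ on the disc. On the disc we also have $|\zeta-\ii v|\le(1+3K/\zeta_0)|\zeta_0-\ii v|$ for every real $v$. Combining these facts,
\begin{equation}
1\le e^{-Kd'/2}\,(26M^2K)^{J+2d'} .
\end{equation}
Take logarithms and use $K\ge8\ln(26M^2K)$ and $d'\ge d/2$.
\end{proof}

We obtain such exponential sums by testing a decomposition on a slightly tilted field. Let $\phi$ be real, $|f|\le1$, $0\le\kappa\le1$ and $\alpha\in\mathbb R$. With $\sigma_z$ the Pauli matrix, put
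\begin{equation}\label{eq:test}
H_1(u)=\frac{\ii\kappa}2\phi(u)\,e^{\eta V(u)}\sigma_ze^{-\eta V(u)},\qquad
V=\begin{pmatrix}0&-\bar f\\ f&0\end{pmatrix},\qquad H_2=\frac{\ii\alpha}2\sigma_z .
\end{equation}
List the factors containing $H_1$ as $e^{H_1(\lambda_i)\dt_i}$, $i=1,\dots,N$. Put $y_i=\sum_{l\le i}\phi(\lambda_l)\dt_l$ and $Y(u)=\int_0^u\phi$, and define $x_i$ as in Proposition~\ref{prop:order}. Finally, set
\begin{equation}\label{eq:L}
\cL=\sum_if(\lambda_i)e^{\ii\alpha x_i}\big(e^{\ii\kappa y_i}-e^{\ii\kappa y_{i-1}}\big)-\ii\kappa\int_0^\tau f\phi\,e^{\ii\alpha u+\ii\kappa Y(u)}\,du .
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that the error on \eqref{eq:test} is at most $\epsilon'$, both at $\eta=0$ and at a given $\eta>0$. Then
\begin{equation}
|\cL|\le2\epsilon'/\eta+3\eta\Sigma^2,\qquad\Sigma=1+\sum_i|f(\lambda_i)|+\int_0^\tau|f\phi| .
\end{equation}
\end{lemma}

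\begin{proof}
Write $\tilde U_\eta$ and $U_\eta$ for the approximate and exact evolutions. Both are unitary, so $R(\eta)=\tilde U_0^{-1}\tilde U_\eta-U_0^{-1}U_\eta$ has norm at most $2\epsilon'$, and $R(0)=0$.

The $i$th factor is a diagonal unitary conjugated by $e^{\eta V(\lambda_i)}$. Conjugation of $V$ by $e^{-\ii\vartheta\sigma_z/2}$ multiplies its lower left entry by $e^{\ii\vartheta}$. The product rule and Duhamel's formula therefore show that the lower left entry of $R'(0)$ is $\cL$.

Whatever the weights $\dt_i$ are, $\|\partial_\eta^2\tilde U_\eta\|\le(2\sum_i|f(\lambda_i)|)^2\le4\Sigma^2$. Duhamel's formula gives $\|\partial_\eta^2U_\eta\|\le(\int|f\phi|)^2+2\int|f\phi|\le\Sigma^2$. The lemma follows from Taylor's theorem.
\end{proof}

In each proof below, we relabel so that $H_1$ is the term that occurs least often, and we set all unused terms to zero. It then suffices to bound the number $N$ of factors containing $H_1$, and to multiply by $m$. We always have $N\ge1$, as the choice $H_1=\ii/\tau$ shows. This settles each bound when $L$ is bounded, because $\tau$ is then bounded too.

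\begin{proof}[Proof of the lower bound in Theorem \ref{thm:const}]
We may assume that $L$ is large and $N\le\tau L$. Put $d=1+\lfloor\tau/2\pi\rfloor$ and $\be(u)=(e^{2\pi\ii au/\tau})_{a=0}^{d-1}$. For $0\le a,a'<d$, use \eqref{eq:test} with
\begin{equation}
\phi=\tfrac12,\qquad f=1,\qquad\alpha=2\pi(a-a')/\tau-\kappa/2 .
\end{equation}
Then $\|H_1\|+\|H_2\|\le1$. Lemma~\ref{lem:first} with $\eta=\sqrt\epsilon/\Sigma$ gives $|\cL|\le15\sqrt\epsilon\,\tau L$. The numbers $\cL/\tau$ are the entries of
\begin{equation}
G(\kappa)=\frac1\tau\sum_i\be(x_i)\be(x_i)^\dagger\big(e^{\ii\kappa(y_i-x_i/2)}-e^{\ii\kappa(y_{i-1}-x_i/2)}\big)-\frac{\ii\kappa}2\openone .
\end{equation}
The assumption $\epsilon\le\tau^{-8}$ means that $\tau\le e^{L/9}$. Hence $\|G(\kappa)\|\le30Le^{-L/3}\le e^{-L/4}$. Lemma~\ref{lem:det} applies with $J=2N$, $M=2L$ and $K=L/4$, and gives $N\ge c\tau L/\ln L$.
\end{proof}

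With $\lambda$-dependence, we can use many more frequencies per unit length. We can also make the errors from different parts of the interval add up, which removes any restriction on $\epsilon$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Put $\Omega=(\tau/\epsilon)^{1/p}$, so that $\nu=p\Omega$. Note that $\Omega\le e^2$ whenever $p<P$. Let $C_1$ be a large absolute constant.

Suppose first that $p\le C_1\ln\nu$. Then it suffices to prove $N\ge c\tau\nu$. Appendix~\ref{app:scalar} does so when $\Omega$ exceeds an absolute constant. For bounded $\Omega$, the inequality $p\le C_1\ln\nu$ bounds $p$ and hence $L$.

From now on assume that $p>C_1\ln\nu$ and, without loss of generality, that $N\le\tau\nu^2$. Set
\begin{equation}
K=p/12,\qquad r=\min\{1,e^2/\Omega\},\qquad d=\lceil K/r\rceil,\qquad\eta=r^pe^{-10K}/4 .
\end{equation}
Then $\nu/100\le d\le\nu$ and $r^p\ge e^{p-L}$.

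\emph{The tests.} For $w=1,\dots,\lfloor\tau\rfloor$, let $I_w=[w-1,w]$, let $t_w(u)$ be the distance from $u$ to $I_w$, and put
\begin{equation}
\phi_w(u)=\tfrac18e^{-(u-w)^2},\qquad Y_w(u)=\int_0^u\phi_w,\qquad\chi_w(u)=\sqrt{2K/\pi}\int_{I_w}e^{-2K(u-x)^2}dx .
\end{equation}
On the real line $0\le\chi_w\le e^{-2Kt_w^2}$, and $\chi_w\ge1/3$ on $I_w$. A \emph{$w$-test} is the operator $H_1$ in \eqref{eq:test}, with tilt $0$ or $\eta$, with any $\kappa\in[0,1]$, and with
\begin{equation}
\phi=\phi_w,\qquad f(u)=\chi_w(u)\,e^{2\pi\ii(a-a')u-\ii\kappa Y_w(u)},\qquad0\le a,a'<d .
\end{equation}

Take at most one test for each $w$, let them act on different qubits, and add them. We claim that the sum is weakly $1$-$P$-smooth. On the strip $|\operatorname{Im}u|\le1$ we have $\sum_w|\phi_w|\le1$. So the sum without tilts has norm at most $1/2$ there, and its $l$th derivative is at most $l!/2$.

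On the strip $|\operatorname{Im}u|\le r$, the continuations of $f$ and $\bar f$ are bounded by $2e^{(2\pi+2)K}\le e^{10K}$. The tilts therefore change the sum by at most $r^p/2$ on that strip, and they change its $l$th derivative by at most $l!\,r^{p-l}/2$. This is at most $l!/2$ for $l\le p$. If $p<P$, then $r=1$ and the same holds for all $l$. This proves the claim.

\emph{The errors add.} Fix one test for each $w$. The matrix $U^{-1}\tilde U$ for the $w$th test lies in $SU(2)$. Write its eigenvalues as $e^{\pm\ii\theta_w}$ with $0\le\theta_w\le\pi$, so that its error is at most $\theta_w$. For a sum of tests, both $U$ and $\tilde U$ are tensor products. Hence the sum of any subset of the $\theta_w$ lies within $2\epsilon$ of $2\pi\mathbb Z$. In particular each $\theta_w\le2\epsilon$, and adding them one at a time gives $\sum_w\theta_w\le2\epsilon$.

If $\epsilon_w$ is the supremum of the error over all $w$-tests, it follows that $\sum_w\epsilon_w\le2\epsilon$. Put $N_w=\sum_ie^{-t_w(\lambda_i)}$, so that $\sum_wN_w\le5N$. At least half of the indices $w$ have $N_w\le20N/\tau$. Among them there is one with
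\begin{equation}
\epsilon_w\le8\epsilon/\tau=8e^{-L},\qquad N_w\le20N/\tau\le20\nu^2 .
\end{equation}

\emph{The count in one window.} Fix this $w$ and apply Lemma~\ref{lem:first} with $\alpha=0$. Since $\chi_w\le e^{1-t_w}$, we have $\Sigma\le2+3N_w$. Therefore
\begin{equation}
|\cL|\le64e^{10K-p}+3e^{-10K}\Sigma^2\le C\nu^4e^{-2K} .
\end{equation}
Where $t_w\ge2$ we have $\chi_w\le e^{-2K-t_w}$. So deleting the terms with $t_w(\lambda_i)\ge2$ from \eqref{eq:L} changes $\cL$ by at most $2N_we^{-2K}$. At most $e^2N_w$ terms remain.

With $\be(u)=(e^{2\pi\ii au})_{a=0}^{d-1}$, the resulting numbers are the entries of
\begin{equation}
G(\kappa)=\sum_{t_w(\lambda_i)<2}\chi_w(\lambda_i)\,\be(\lambda_i)\be(\lambda_i)^\dagger\big(e^{\ii\kappa(y_i-Y_w(\lambda_i))}-e^{\ii\kappa(y_{i-1}-Y_w(\lambda_i))}\big)-\ii\kappa\Gamma ,
\end{equation}
where $\Gamma=\int_0^\tau\chi_w\phi_w\,\be\be^\dagger$. We have $\Gamma\le d$, and restricting the integral to $I_w$ gives $\Gamma\ge1/(24e)$. Also $\|G(\kappa)\|\le C\nu^5e^{-2K}\le e^{-K}$, provided $C_1$ is large.

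Lemma~\ref{lem:det} now applies with $M=C\nu^2$ and $J\le2e^2N_w$. It gives $N_w\ge c\nu p/\ln\nu$. Since $N\ge\tau N_w/20$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
We may assume that $L$ is large and $N\le L^2$. Put $d=\lfloor L/(20\ln L)\rfloor$. Let $\be=(e_0,\dots,e_{d-1})$ be the orthonormal Legendre polynomials on $[0,1]$, so that $|e_a|\le\sqrt{2d}$ and $\|\be\|^2\le d^2$ there.

Let $f=e_ae_{a'}e^{-\ii\kappa u/2}$ with $0\le\kappa\le1$. By Leibniz's rule and Markov's inequality, every derivative of $f$ is bounded on $[0,1]$ by $\max_l2^l\sup|(e_ae_{a'})^{(l)}|\le(4d)^{5d}$. With $\eta=(4d)^{-5d}/4$, the operator
\begin{equation}
H_1(u)=-\frac14\openone+\frac{\ii\kappa}2\begin{pmatrix}1&0\\ \eta f(u)&0\end{pmatrix}
\end{equation}
is therefore $1$-$\infty$-smooth. It satisfies $H_1+H_1^\dagger\le0$, so $\|U(x,y)\|\le1$ for $x>y$.

Take $\phi=1/2$ and $\alpha=0$ in \eqref{eq:L}. For $\tilde U$ and for $U$, the ratio of the lower left entry to the lower right entry is exactly $\eta$ times the sum and the integral term in \eqref{eq:L}, respectively. For $U$, this ratio has modulus at most $1/8$ and the lower right entry is $e^{-1/4}$. Hence $|\cL|\le4\epsilon/\eta$.

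These numbers are the entries of a matrix $G(\kappa)$ as in Lemma~\ref{lem:det}, with $J=2N$, $X_j=\pm\be(\lambda_i)\be(\lambda_i)^\dagger$ and $\Gamma=\openone/2$. Its norm is at most $16d(4d)^{5d}e^{-L}\le e^{-L/2}$. Taking $M=2L^3$ and $K=L/2$ gives $N\ge c\,dL/\ln L$.
\end{proof}

\section{Conclusions}

We have determined the cost of decomposing an ordered exponential, for every degree of weak smoothness, up to logarithmic factors in the cost per unit length. Analytic dependence costs $m\tau L^2$ exponentials. Constant Hamiltonians cost $m\tau L$ when $\tau\ge L$ and $\epsilon\le\tau^{-8}$. Both statements hold up to powers of $\ln L$, and both are limits on all product formulae.

We have not found the cost to within a constant factor. For long intervals the two sides of \eqref{eq:analytic} differ by $\ln^2L$, and for fixed $P$ the two sides of \eqref{eq:main} differ by a factor of order $P\ln P$.

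Two larger gaps also remain. For constant Hamiltonians, we have not shown that the additive term $L^2$ is necessary, although Proposition~\ref{prop:order} suggests it, and \eqref{eq:constlower} assumes $\epsilon\le\tau^{-8}$. For the narrower class of $\Lambda$-$\infty$-smooth sets and long intervals, our results place the power of $L$ only between one and two.

The constants in our constructions are large, and our bounds do not take advantage of small commutators. It would be useful to know whether the cost $\tau L^{1+o(1)}$ can be combined with commutator scaling.

\appendix
\section{Derivation of Bounds on the Window}\label{app:window}

The construction of $\chi$ is classical \cite[Theorem 1.3.5]{hormander}. Put $a_l=T/(2l\ell_n)$, so that $a_1+\dots+a_n=T/2$. Convolve the indicator function of $[0,T]$ with the uniform probability densities on $[0,a_1],\dots,[0,a_n]$, and with a smooth probability density on $[0,T/2]$. The result $\chi$ is smooth, is supported in $[0,2T]$, has integral $T$, and takes values in $[0,1]$.

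The derivative of a convolution with the $l$th uniform density is a difference quotient, which increases the supremum norm by at most the factor $2/a_l$. Hence $|\chi^{(l)}|\le2^l/(a_1\cdots a_l)=l!\,b^l$. This proves \eqref{eq:window}.

Now compare Taylor coefficients in $x$, up to degree $n$. The series $\chi(s+x)$ is dominated by $1/(1-bx)$, and $\psi(s+x)-\psi(s)$ is dominated by $x/(1-bx)$. Weak smoothness says that $\sum_j\sum_l\|H_j^{(l)}\|y^l/l!$ is dominated by $1/(1-y)$. Therefore $\sum_j\sum_l\|G_j^{(l)}(s)\|x^l/l!$ is dominated by
\begin{equation}
\frac1{1-bx}\cdot\frac1{1-x/(1-bx)}=\frac1{1-(b+1)x} .
\end{equation}

\section{The Scalar Lower Bound}\label{app:scalar}

We show that $N\ge c\tau\nu$ when $\Omega\ge C_2$, where $C_2>e^2$ is a large absolute constant. In this case $p=P$. The argument is the standard one for quadrature rules \cite{novak}.

Put $r=C_2/\Omega\le1$ and divide $[0,\tau]$ into $\lceil\tau/r\rceil$ cells of equal length $h\in[r/2,r]$. Suppose that $N<\tau p/2r$. Then at least half of the cells contain at most $p$ of the points $\lambda_i$ in their interior. On such a cell, use a coordinate $x\in[0,1]$ in which these points are $\xi_1,\xi_2,\dots$, and put
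\begin{equation}
f=(h/32)^p\,\big(x(1-x)\big)^{p+1}\prod_i(x-\xi_i)^2 .
\end{equation}
Put $f=0$ on the other cells. The function $f$ has $p$ continuous derivatives and vanishes at every $\lambda_i$.

On each cell, $f$ has at most $5p$ linear factors, each bounded by $2$ within distance one of $[0,1]$. Cauchy's estimate gives $|f^{(l)}|\le l!\,h^{p-l}\le l!$ for $l\le p$, with derivatives taken in the original variable. Since $\int_0^1\ln|x-\xi|\,dx\ge-2$ for $\xi\in[0,1]$, Jensen's inequality shows that the mean of $f$ on each of these cells is at least $(ch)^p$. Hence
\begin{equation}
\int_0^\tau f\ge\frac\tau2\,(cC_2/2)^p\,\Omega^{-p}\ge2\epsilon .
\end{equation}
Scale $f$ down so that its integral is $2\epsilon$, and take $H_1=\ii f$. Then $\tilde U=1$ and $U=e^{2\ii\epsilon}$, so the error is $2\sin\epsilon>\epsilon$. This contradiction proves $N\ge\tau p/2r=\tau\nu/2C_2$.

\end{document}
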